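# A short proof of the Elgart–Erdős–Schlein–Yau theorem on the Hartree limit for fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgart, Erdős, Schlein and Yau proved that $N$ weakly coupled fermions with an analytic interaction follow the Hartree equation for a short time, with error $O(1/N)$. Their proof expands the BBGKY hierarchy to order $\log N$ and controls several competing factorials. We give a self-contained proof with no expansion and no combinatorics. The supremum $M$ of the error divided by one explicit weight is finite, and it satisfies $M\le 2/N+M/2$. This yields the full theorem, on a longer time interval and with explicit constants.

## 1. Introduction

### 1.1 The theorem

Let $U(x)=\int\hat U(q)e^{iq\cdot x}\,dq$ be a real, even potential on $\mathbb R^3$ with $\hat U\in L^1$, and write $U_{jn}=U(x_j-x_n)$. A *density matrix* is a nonnegative operator of trace one. Let $\gamma_0$ be a density matrix on $L^2(\mathbb R^{3N})$ that commutes with permutations of the particles, as every fermionic state does. Let $\omega_0$ be a density matrix on $L^2(\mathbb R^3)$. Both may depend on $N$. For $\varepsilon>0$ they evolve by the Schrödinger and Hartree equations

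$$
i\varepsilon\,\partial_t\gamma_t=\Big[-\frac{\varepsilon^2}{2}\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{j<n}U_{jn},\ \gamma_t\Big],
\qquad
i\varepsilon\,\partial_t\omega_t=\Big[-\frac{\varepsilon^2}{2}\Delta+U*\varrho_t,\ \omega_t\Big],
\tag{1}
$$

where $\varrho_t(x)=\omega_t(x,x)$. Each pair is counted once, as in the hierarchy (3.1) of [EESY]. As usual, solutions are trace-norm continuous families of density matrices that satisfy (1) in Duhamel form.

Let $\gamma_t^{(k)}$ be the $k$-particle marginal of $\gamma_t$, normalized to have trace one. The Wigner transform of a $k$-particle operator $\Gamma$ is

$$
W[\Gamma](x,v)=(2\pi)^{-3k}\int e^{-iv\cdot y}\,\Gamma\big(x+\tfrac{\varepsilon y}{2},\,x-\tfrac{\varepsilon y}{2}\big)\,dy .
$$

Put $G_\delta(z)=(\pi\delta^2)^{-3\ell/2}e^{-|z|^2/\delta^2}$ on $\mathbb R^{3\ell}$. The difference between the $\ell$-particle Husimi functions of the two evolutions is

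$$
h_\ell^{\delta_1,\delta_2}(t)=G_{\delta_1}*_xG_{\delta_2}*_vW\big[\gamma_t^{(\ell)}-\omega_t^{\otimes\ell}\big].
$$

**Theorem A** ([EESY, Theorem 3.1]). *Let $\varepsilon=N^{-1/3}$, let $\gamma_0$ be fermionic, and let $U$ be radial with*

$$
\int|\hat U(q)|\,|q|^m\,dq\le\kappa^m m!\qquad(m=0,1,2,\dots).
\tag{2}
$$

*Suppose that, for all $k\le2\log N$ and all test functions $O$,*

$$
\big|\big\langle O,\,W[\gamma_0^{(k)}-\omega_0^{\otimes k}]\big\rangle\big|\le\frac1N\sup|O|.
\tag{3}
$$

*Then, for fixed $\ell,\delta_1,\delta_2$,*

$$
\limsup_{N\to\infty}\ N\sup_{x,v}\big|h_\ell^{\delta_1,\delta_2}(t,x,v)\big|<\infty
$$

*uniformly for $0\le t<T_0:=\frac14\big(\sqrt{1+1/(7\kappa^2)}-1\big)$.*

### 1.2 Previous work

Narnhofer and Sewell [NS] and Spohn [S] derived the Vlasov equation in this scaling, without a rate.

The proof of Theorem A in [EESY, §4] iterates Duhamel's formula about $\log N$ times, for both the BBGKY and the Hartree hierarchy. Its core, Lemma 4.1, follows the shifted Fourier variables through all the iterations. It then uses the arithmetic–geometric mean inequality and two multinomial expansions to show that the factorials from the number of terms and from the moments of $\hat U$ combine into a single factorial. Lemma 4.2 bounds all moments of the Gaussian test function. To my knowledge this is the only existing proof of Theorem A in its stated generality.

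Later results are stronger in other directions, but do not contain Theorem A.

* Golse, Paul and Pulvirenti [GPP] obtain the rate $1/N$ for analytic potentials and short times, uniformly in $\varepsilon$. They use a Dyson expansion in a scale of analytic norms. Their initial data are analytic and exactly factorized, hence not fermionic.
* Benedikter, Porta and Schlein [BPS] treat all times and non-analytic potentials, using Bogoliubov transformations on Fock space. See also [BJPSS, PP, CLS]. In the present scaling these works require data close to a Slater determinant or a quasi-free state with semiclassical commutator bounds. Theorem A assumes no such structure.
* For factorized data, Golse and Paul [GP] obtain the rate $N^{-1/2}$ for all times, uniformly in $\varepsilon$. The entropy method of Guo, Liang and Wang [GLW] gives a logarithmic uniform rate for less regular potentials.

### 1.3 What is new

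The contribution of this paper is a much shorter proof of Theorem A. It gives the following stronger statement.

**Theorem B.** *Let $\varepsilon>0$ and $N$ be arbitrary, and let $U,\gamma_t,\omega_t$ be as in (1). Assume (2). Assume (3) for $k\le 2\log N$, with $1/N$ replaced by some $b\ge1/N$. Then, for all $\ell\le N$, all $\delta_1,\delta_2>0$ and all $0\le t\le 1/(4\sqrt2\,\kappa)$,*

$$
\sup_{x,v}\big|h_\ell^{\delta_1,\delta_2}(t,x,v)\big|
\le4b\left[\frac1{\delta_1^3\delta_2^3}\exp\Big(\frac1{8\kappa^2\delta_1^2}+\frac{16}{\delta_2^2}\Big)\right]^\ell .
\tag{4}
$$

Since $\sqrt{1+u^2}-1<u$ for $u>0$, we have $T_0<1/(4\sqrt7\,\kappa)<1/(4\sqrt2\,\kappa)$. So the case $b=1/N$ contains Theorem A.

The extensions stated in Remarks 2 and 3 after [EESY, Theorem 3.1] also follow. The choice $b=N^{-\theta}$ propagates an initial error $N^{-\theta}$, for $0<\theta\le1$. If $\ell$, $\delta_1^{-2}$ and $\delta_2^{-2}$ are $o(\sqrt{\log N})$, the right side of (4) is at most $bN^{o(1)}$.

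Two ingredients are borrowed. The Fourier form of the hierarchy comes from [NS, EESY], and we rederive it below. Absorbing an unbounded factor into a time-dependent weight is a standard device of Cauchy–Kovalevskaya theory [A, C]. Ukai [U] brought that theory to the hard-sphere hierarchy. See also [GST, Ch. 5], and [G] for quantum hierarchies with fixed Planck constant.

The new point is the weight (9), applied directly to the difference of the two evolutions. It is an exact integrating factor along the free flow. It also grows in the Fourier variables, so the weighted supremum of the error is finite for arbitrary states.

## 2. Weyl operators

For $\xi,\eta\in(\mathbb R^3)^k$ and $p=-i\varepsilon\nabla$, let $E(\xi,\eta)=e^{-i(\xi\cdot x+\eta\cdot p)}$. Explicitly, this is the unitary operator

$$
(E(\xi,\eta)\psi)(x)=e^{i\varepsilon\xi\cdot\eta/2}\,e^{-i\xi\cdot x}\,\psi(x-\varepsilon\eta).
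$$

For a bounded function $f$ and for $\zeta\in(\mathbb R^3)^k$, this formula gives

$$
[f(x),E(\xi,\eta)]=\big(f(x)-f(x-\varepsilon\eta)\big)E(\xi,\eta),
\tag{5}
$$

$$
\frac i\varepsilon\big[e^{i\zeta\cdot x},E(\xi,\eta)\big]
=-\frac2\varepsilon\sin\Big(\frac{\varepsilon\,\zeta\cdot\eta}2\Big)E(\xi-\zeta,\eta).
\tag{6}
$$

The free evolution $S_t=e^{i\varepsilon t\Delta/2}$ commutes with $p$ and satisfies $S_t^*xS_t=x+tp$. Hence

$$
S_t^*E(\xi,\eta)S_t=E(\xi,\eta+t\xi).
\tag{7}
$$

We measure the error by

$$
D_k(t,\xi,\eta)=\operatorname{Tr}\big[(\gamma_t^{(k)}-\omega_t^{\otimes k})E(\xi,\eta)\big],\qquad1\le k\le N.
$$

This function is continuous and $|D_k|\le2$. Since

$$
\operatorname{Tr}\Gamma E(\xi,\eta)=\int e^{-i\xi\cdot x}\,\Gamma\big(x-\tfrac{\varepsilon\eta}2,\,x+\tfrac{\varepsilon\eta}2\big)\,dx,
$$

$D_k(t)$ is the Fourier transform of $W[\gamma_t^{(k)}-\omega_t^{\otimes k}]$, taken with kernel $e^{-i(\xi\cdot x+\eta\cdot v)}$.

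We write $|\eta|_1=\sum_j|\eta_j|$, where $|\eta_j|$ is the Euclidean norm in $\mathbb R^3$.

## 3. The main estimate

**Proposition.** *Let $r,\Lambda>0$ satisfy*

$$
\int|\hat U(q)|\,|q|\,e^{r|q|}\,dq\le\Lambda .
\tag{8}
$$

*Put $T=\sqrt{r/(4\Lambda)}$ and*

$$
w_k(t,\xi,\eta)=2^k\exp\Big(4\Lambda\int_0^t|\eta+\tau\xi|_1\,d\tau\Big).
\tag{9}
$$

*Let $a\ge1/N$, and suppose that $|D_k(0,\cdot,\cdot)|\le2^ka$ for all $k\le N$. Then $|D_k|\le2a\,w_k$ for all $k\le N$ and $0\le t\le T$.*

**Proof.** Let $M$ be the supremum of $|D_k|/w_k$ over $1\le k\le N$, $0\le t\le T$ and all $\xi,\eta$. It is finite, because $|D_k|\le2\le w_k$. We show that $M\le a+M/2$.

Fix $k<N$, $t\le T$ and $\xi,\eta$. For $0\le s\le t$ set
$$\eta^s=\eta+(t-s)\xi,\qquad E_s=E(\xi,\eta^s).$$

*Step 1: differentiate the error along the free flow.* Define

$$
A_s=\frac i\varepsilon\sum_{j<n\le k}[U_{jn},E_s],
\qquad
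B_s=\frac i\varepsilon\sum_{j\le k}[U_{j,k+1},\,E_s\otimes1].
$$

The potentials are bounded, so Duhamel's formula shows that $S_s^*\gamma_sS_s$ and $S_s^*\omega_sS_s$ are $C^1$ in trace norm. Their derivatives contain only the potential terms of (1). By (7), $E_s=S_sE_0S_s^*$. Therefore

$$
\frac d{ds}\operatorname{Tr}\gamma_s^{(k)}E_s
=\frac1N\operatorname{Tr}\gamma_s^{(k)}A_s+\Big(1-\frac kN\Big)\operatorname{Tr}\gamma_s^{(k+1)}B_s,
\qquad
\frac d{ds}\operatorname{Tr}\omega_s^{\otimes k}E_s=\operatorname{Tr}\omega_s^{\otimes(k+1)}B_s .
\tag{10}
$$

In the first identity, pairs with both indices above $k$ commute with $E_s$, and the $N-k$ outside particles contribute equally by symmetry. The second is the product rule, with $(U*\varrho_s)(x_j)$ written as the average of $U_{j,k+1}$ over particle $k+1$ in the state $\omega_s$.

By (8), $\|\nabla U\|_\infty\le\Lambda$. So (5) gives

$$
\|A_s\|\le(k-1)\Lambda|\eta^s|_1,\qquad\|B_s\|\le\Lambda|\eta^s|_1 .
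$$

Thus the terms in (10) that carry a factor $1/N$ total at most $2k\Lambda|\eta^s|_1/N$ in absolute value. By (6),

$$
B_s=-\sum_{j\le k}\int\hat U(q)\,\frac2\varepsilon\sin\Big(\frac{\varepsilon\,q\cdot\eta_j^s}2\Big)\,E\big(\xi^{j,q},(\eta^s,0)\big)\,dq,
$$

where $\xi^{j,q}=(\xi_1,\dots,\xi_j-q,\dots,\xi_k,q)$. Subtracting the two identities in (10) and using $|\sin u|\le|u|$, we get

$$
\Big|\frac d{ds}D_k(s,\xi,\eta^s)\Big|
\le\sum_{j\le k}|\eta_j^s|\left(\frac{2k\Lambda}N+\int|\hat U(q)|\,|q|\,\big|D_{k+1}\big(s,\xi^{j,q},(\eta^s,0)\big)\big|\,dq\right).
\tag{11}
$$

*Step 2: two properties of the weight.* Put $w(s)=w_k(s,\xi,\eta^s)$. Since $\eta^s+\tau\xi=\eta^{s-\tau}$, we have $w(s)=2^k\exp\big(4\Lambda\int_0^s|\eta^\sigma|_1\,d\sigma\big)$. Hence

$$
w'(s)=4\Lambda|\eta^s|_1\,w(s).
\tag{12}
$$

By the triangle inequality, $|(\eta^s,0)+\tau\xi^{j,q}|_1\le|\eta^s+\tau\xi|_1+2\tau|q|$. Since $4\Lambda s^2\le r$, this gives

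$$
w_{k+1}\big(s,\xi^{j,q},(\eta^s,0)\big)\le2e^{4\Lambda s^2|q|}\,w(s)\le2e^{r|q|}\,w(s).
\tag{13}
$$

*Step 3: absorb.* Insert $|D_{k+1}|\le Mw_{k+1}$ in (11). By (13) and (8), the integral there is at most $2M\Lambda\,w(s)$. Also $2k/N\le2^ka\le a\,w(s)$. With (12) we obtain

$$
\Big|\frac d{ds}D_k(s,\xi,\eta^s)\Big|\le(a+2M)\,\Lambda|\eta^s|_1\,w(s)=\Big(\frac a4+\frac M2\Big)w'(s).
$$

By hypothesis, $|D_k(0,\xi,\eta^0)|\le a\,w(0)$. Integrating over $[0,t]$ gives

$$
|D_k(t,\xi,\eta)|\le a\,w(0)+\Big(\frac a4+\frac M2\Big)\big(w(t)-w(0)\big)\le\Big(a+\frac M2\Big)w_k(t,\xi,\eta).
$$

The final bound also holds for $k=N$, because $|D_N|\le2\le2^N/N\le a\,w_N$. Taking the supremum gives $M\le a+M/2$, so $M\le2a$. ∎

## 4. Proof of Theorems A and B

It remains to check the hypotheses of the Proposition and to integrate its conclusion against a Gaussian.

*The potential.* Take $r=1/(2\kappa)$. By (2),

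$$
\int|\hat U(q)|\,|q|\,e^{r|q|}\,dq\le\sum_{m\ge0}\frac{r^m}{m!}\,\kappa^{m+1}(m+1)!=\kappa\sum_{m\ge0}\frac{m+1}{2^m}=4\kappa .
$$

So (8) holds with $\Lambda=4\kappa$, and $T=1/(4\sqrt2\,\kappa)$.

*The initial data.* Let $k\le2\log N$. For a Schwartz function $g$, apply (3) with $\overline{O(x,v)}=\int g(\xi,\eta)e^{-i(\xi\cdot x+\eta\cdot v)}\,d\xi\,d\eta$. This gives $|\int gD_k(0)|\le b\|g\|_{L^1}$. As $D_k(0)$ is continuous, $|D_k(0)|\le b$ everywhere.

If $k>2\log N$, then $2^k\ge e^{k/2}>N$, so $|D_k(0)|\le2\le2^k\cdot2b$. The Proposition therefore applies with $a=2b$.

*The Husimi functions.* For $t\le T$ we have $4\Lambda t\le2\sqrt2$ and $2\Lambda t^2\le1/(4\kappa)$. The Proposition gives

$$
|D_\ell(t,\xi,\eta)|\le2a\cdot2^\ell\exp\Big(\frac{|\xi|_1}{4\kappa}+2\sqrt2\,|\eta|_1\Big).
$$

The Fourier transform of $G_\delta$ is $e^{-\delta^2|\xi|^2/4}$. By Fourier inversion,

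$$
\sup_{x,v}\big|h_\ell^{\delta_1,\delta_2}(t,x,v)\big|
\le\int e^{-(\delta_1^2|\xi|^2+\delta_2^2|\eta|^2)/4}\,|D_\ell(t,\xi,\eta)|\,\frac{d\xi\,d\eta}{(2\pi)^{6\ell}}
\le2a\Big[2\,I\big(\delta_1,\tfrac1{4\kappa}\big)\,I\big(\delta_2,2\sqrt2\big)\Big]^\ell,
$$

where

$$
I(\delta,c):=\int_{\mathbb R^3}e^{c|y|-\delta^2|y|^2/4}\,\frac{dy}{(2\pi)^3}\le\Big(\frac2\pi\Big)^{3/2}\delta^{-3}e^{2c^2/\delta^2}.
$$

The bound on $I$ follows from $c|y|\le\delta^2|y|^2/8+2c^2/\delta^2$. Since $2(2/\pi)^3<1$ and $2a=4b$, we obtain (4). This proves Theorem B, and with it Theorem A. ∎

## 5. Remarks

**Why no factorials appear.** The coupling of level $k$ to level $k+1$ is unbounded for two reasons: it has $k$ terms, and the $j$-th term has size $|\eta_j|$. Under iteration these produce products of sums of shifted frequencies, which [EESY, Lemma 4.1] has to estimate. In (11) they enter only through the single sum $|\eta^s|_1$, which by (12) is a constant multiple of $w'/w$. Adding a particle costs the factor $2e^{r|q|}$ in (13), and analyticity makes this factor integrable. The factor $2^k$ in the weight makes the initial bound automatic for $k>2\log N$, so the hierarchy need not be truncated.

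**Scope.** The proof uses permutation symmetry but not antisymmetry, and no relation between $\varepsilon$ and $N$. The Proposition and its proof hold unchanged in every space dimension. As in [EESY], the potential is analytic and the time is short.

## References

[A] K. Asano, A note on the abstract Cauchy–Kowalewski theorem, *Proc. Japan Acad. Ser. A* 64 (1988), 102–105.

[BJPSS] N. Benedikter, V. Jakšić, M. Porta, C. Saffirio, B. Schlein, Mean-field evolution of fermionic mixed states, *Comm. Pure Appl. Math.* 69 (2016), 2250–2303.

[BPS] N. Benedikter, M. Porta, B. Schlein, Mean-field evolution of fermionic systems, *Comm. Math. Phys.* 331 (2014), 1087–1131.

[C] R. E. Caflisch, A simplified version of the abstract Cauchy–Kowalewski theorem with weak singularities, *Bull. Amer. Math. Soc.* 23 (1990), 495–500.

[CLS] J. J. Chong, L. Lafleche, C. Saffirio, From many-body quantum dynamics to the Hartree–Fock and Vlasov equations with singular potentials, arXiv:2103.10946.

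[EESY] A. Elgart, L. Erdős, B. Schlein, H.-T. Yau, Nonlinear Hartree equation as the mean field limit of weakly coupled fermions, *J. Math. Pures Appl.* 83 (2004), 1241–1273; arXiv:math-ph/0311043.

[G] F. Golse, On the dynamics of large particle systems in the mean field limit, arXiv:1301.5494.

[GLW] G. Guo, H. Liang, Z. Wang, Quantum relative entropy and the mean-field limit, arXiv:2605.08652.

[GP] F. Golse, T. Paul, Empirical measures and quantum mechanics: application to the mean-field limit, arXiv:1711.08350.

[GPP] F. Golse, T. Paul, M. Pulvirenti, On the derivation of the Hartree equation from the $N$-body Schrödinger equation: uniformity in the Planck constant, arXiv:1606.06436.

[GST] I. Gallagher, L. Saint-Raymond, B. Texier, *From Newton to Boltzmann: Hard Spheres and Short-Range Potentials*, European Mathematical Society, 2013.

[NS] H. Narnhofer, G. L. Sewell, Vlasov hydrodynamics of a quantum mechanical model, *Comm. Math. Phys.* 79 (1981), 9–24.

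[PP] S. Petrat, P. Pickl, A new method and a new scaling for deriving fermionic mean-field dynamics, *Math. Phys. Anal. Geom.* 19 (2016), article 3.

[S] H. Spohn, On the Vlasov hierarchy, *Math. Methods Appl. Sci.* 3 (1981), 445–455.

[U] S. Ukai, The Boltzmann–Grad limit and Cauchy–Kovalevskaya theorem, *Japan J. Indust. Appl. Math.* 18 (2001), 383–392.
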